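# ENDOMORPHISMS AND THE CHOW MOTIVE OF AN ABELIAN SCHEME, BY FOURIER INVERSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moonen decomposed the relative Chow motive of an abelian scheme $X$ into isotypic components, first for the unit group of the endomorphism algebra and then for a Lie algebra $\mathfrak{sp}(X\times\hat X)$. We give short proofs of both theorems in their full generality. The only theorem on cycles on abelian schemes that we use is the Fourier inversion formula. It exhibits the graph of an endomorphism as a polynomial function of the endomorphism, so the graphs span a finite dimensional semisimple algebra, whose central idempotents are the desired projectors. A translation of the integration variable in the same formula gives the commutation relations for the Lie algebra.

**Contents.** Introduction · 1. Weights and idempotents · 2. A formula for the graph of an endomorphism · 3. The isotypic decomposition · 4. The commutation relations · 5. The Lefschetz decomposition and two applications · References

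## Introduction

**0.1.** Let $X\to S$ be an abelian scheme of relative dimension $g$, with dual $\hat X$. Following Beauville's work on Chow groups [2], Deninger and Murre [5] split the relative Chow motive $R(X)$ into summands $R^i(X)$ on which the pull-back by an integer $m$ is multiplication by $m^i$. Moonen [13] found the corresponding statement for the whole algebra $D=\operatorname{End}(X/S)\otimes\mathbb Q$.

The group $D^{\mathrm{opp},*}$ acts on $R(X)$ by pull-back. Its irreducible algebraic representations $\rho_\xi$ over $\mathbb Q$ are labelled by Galois orbits $\xi$ of dominant weights. In 1.1 we recall the weight $\|\xi\|$, the involution $\xi\mapsto\xi^\star$, and the finite set of admissible labels. The main theorem of [13] is the following.

**Theorem 1** (Moonen). — *In the category $\mathcal M^0(S)$ of relative Chow motives there is a unique $D^{\mathrm{opp},*}$-stable decomposition*
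$$R(X)=\bigoplus_{\xi\ \mathrm{admissible}}R^{(\xi)}(X)\tag{1}$$
*such that $\operatorname{Hom}(M,R^{(\xi)}(X))$ is a sum of copies of $\rho_\xi$ for every motive $M$. Admissible labels satisfy $0\le\|\xi\|\le 2g$, and $R^i(X)=\bigoplus_{\|\xi\|=i}R^{(\xi)}(X)$. Poincaré duality and the Fourier transform give isomorphisms*
$$R^{(\xi)}(X)^\vee\cong R^{(\xi^\star)}(X)(g),\qquad \mathcal F\colon R^{(\xi)}(X)\xrightarrow{\ \sim\ }R^{(\xi^\star)}(\hat X)\bigl(g-\|\xi\|\bigr).$$

We do not assume that $D$ is simple.

**0.2.** The second main theorem of [13] concerns the Lie algebra
$$\mathfrak g=\mathfrak{sp}(X\times\hat X)=\Bigl\{\begin{pmatrix}\alpha&\beta\\ \gamma&-\hat\alpha\end{pmatrix}\in\operatorname{End}^0(X\times\hat X)\Bigm|\beta=\hat\beta,\ \gamma=\hat\gamma\Bigr\}.$$
To $\alpha$, $\beta$ and $\gamma$ one attaches correspondences $h_\alpha$, $\Lambda_\beta$ and $L_\gamma$; see 4.1. They are endomorphisms of $R(X)$ in the category $\mathcal M(S)$ of motives with ungraded correspondences.

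**Theorem 2** (Moonen). — (i) *The operators $h_\alpha+\Lambda_\beta+L_\gamma$ define an action of $\mathfrak g$ on $R(X)$ in $\mathcal M(S)$.*

(ii) *There is a unique $\mathfrak g$-stable decomposition*
$$R(X)=\bigoplus_\psi R_\psi(X),\tag{2}$$
*indexed by the finite dimensional irreducible representations of $\mathfrak g$ over $\mathbb Q$, such that $\operatorname{Hom}_{\mathcal M(S)}(M,R_\psi(X))$ is a sum of copies of $\psi$ for every $M$. Only finitely many summands are non-zero.*

(iii) *The decomposition (2) is $D^{\mathrm{opp},*}$-stable, and (1) and (2) have a unique common refinement $R(X)=\bigoplus_{\psi,\xi}R^{(\xi)}_\psi(X)$ in $\mathcal M^0(S)$.*

**0.3.** Both proofs start from the formula
$$[{}^t\Gamma_f]=\int e^{\langle x-fy,\,u\rangle}.\tag{3}$$
Here $\langle\ ,\ \rangle$ is the first Chern class of the Poincaré bundle and $\int$ is, up to sign, the push-forward that removes the variable $u\in\hat X$. This formula is Fourier inversion composed with $f^*$, and its right hand side is visibly a polynomial in $f$.

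In [13], polynomiality is deduced from three results: the decomposition of Deninger and Murre, Künnemann's isomorphism $\wedge^iR^1(X)\cong R^i(X)$ from [9], and Kings's description of $\operatorname{End}(R^1(X))$ from [7]. One then decomposes the Chow groups of all base changes of $X$ and returns to motives by the Yoneda lemma. Here (3) replaces the three results, and the passage through Chow groups is unnecessary, because the projectors lie in the finite dimensional algebra spanned by the graphs. No new input is needed in exchange: Fourier inversion is used in [13] too, and is the starting point of [5].

The difficult part of Theorem 2 is the relation $[\Lambda_\beta,L_\gamma]=h_{\beta\gamma}$. Its proof in [13], Section 5, uses logarithms of graphs for the Pontryagin product, a Leibniz rule for the resulting operators, the computation of an intersection number, and several identities from Künnemann's paper [8]. We obtain the relation from the invariance of $\int$ under translations of $u$; see 4.3. Theorems 3 and 4 of [13] then follow quickly, and we include them as Corollaries 5.3 and 5.4.

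**0.4.** The statements and the definitions of the operators are Moonen's. So is the idea of obtaining admissibility from polynomiality and the relation $f_*f^*=\deg(f)$. The action of $\mathfrak g$ extends Künnemann's action of $\mathfrak{sl}_2$ in [8], and lifts the action on cohomology studied by Looijenga and Lunts [11]. Polishchuk [15] constructed a related projective action of an algebraic group on the motive. Ancona [1] lifts to Chow motives the decompositions of cohomology under the Lefschetz group. His approach combines the results of Künnemann and Kings with invariant theory and with O'Sullivan's much deeper theorem [14] on symmetrically distinguished cycles.

Our method also has precedents. For $f\in\mathbb Z$, expanding (3) gives the familiar expression for the Deninger–Murre projectors in terms of the components of $\mathcal F$; see [12], Section 1. Extending identities of correspondences from integral to rational parameters by polynomiality is a device used in [3]. Polishchuk [16] treats Lefschetz operators as differential operators and computes with changes of variables in the Fourier integral. Finally, the formulas of 4.2 imitate the Weyl quantization of quadratic functions, for which see [6].

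*Conventions.* — As in [13], the base $S$ is connected, smooth and of finite type over a Dedekind ring, which may be a field. We assume $g>0$. Products are taken over $S$, and Chow groups have $\mathbb Q$-coefficients. The dual of a homomorphism $f$ is $\hat f$, and the transpose of a correspondence $c$ is ${}^tc$. A hat on one of our constructions denotes the same construction for $\hat X$.

## 1. Weights and idempotents

**1.1.** The $\mathbb Q$-algebra $D$ is finite dimensional and semisimple, and $\operatorname{End}(X/S)$ is a lattice in it. The degree extends to a multiplicative homogeneous polynomial function $\deg\colon D\to\mathbb Q$ of degree $2g$. We define the trace by $\deg(1+t\alpha)=1+\operatorname{tr}(\alpha)\,t+\cdots$. Degree and trace are invariant under $\alpha\mapsto\hat\alpha$.

Let $G$ be the unit group of $D^{\mathrm{opp}}$, viewed as a connected reductive group over $\mathbb Q$. It is open in an affine space, so $G(\mathbb Q)$ is Zariski dense. We therefore need not distinguish an algebraic representation of $G$ from its restriction to $G(\mathbb Q)$.

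Let $\sigma$ run over the homomorphisms from the center of $D$ to $\overline{\mathbb Q}$, and split the corresponding simple factors to obtain $D^{\mathrm{opp}}\otimes\overline{\mathbb Q}\cong\prod_\sigma M_{d_\sigma}(\overline{\mathbb Q})$. The character $\deg$ has the form $\prod_\sigma\det_\sigma^{m_\sigma}$, with $\sum_\sigma d_\sigma m_\sigma=2g$. The integers $d_\sigma$ and $m_\sigma$ are constant on Galois orbits. In particular, if $D$ is simple of dimension $d^2$ over a center of degree $n$, then $m_\sigma=2g/nd$.

A dominant weight is a family of integers $\lambda=(\lambda_{\sigma,1}\ge\cdots\ge\lambda_{\sigma,d_\sigma})_\sigma$. The group $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on these by permuting the $\sigma$. By [17], Thm. 7.2, the Galois orbits $\xi$ correspond bijectively to the irreducible representations $\rho_\xi$ of $G$ over $\mathbb Q$, in such a way that $\xi$ is the set of highest weights of $\rho_\xi\otimes\overline{\mathbb Q}$. By the Skolem–Noether theorem, the labelling is independent of the splitting. Put
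$$\|\lambda\|=\sum_{\sigma,j}\lambda_{\sigma,j},\qquad \lambda^\star_{\sigma,j}=m_\sigma-\lambda_{\sigma,\,d_\sigma+1-j}.$$
Call $\lambda$ *admissible* if all entries of $\lambda$ and of $\lambda^\star$ are non-negative, that is, if $0\le\lambda_{\sigma,j}\le m_\sigma$ for all $\sigma$ and $j$. These notions pass to orbits. Since $\|\xi^\star\|=2g-\|\xi\|$, an admissible $\xi$ has $0\le\|\xi\|\le2g$.

We label the representations attached to $\hat X$ in the same way, identifying the centers of the two endomorphism algebras by $\alpha\mapsto\hat\alpha$. For this we may use the splitting that assigns to $\hat\alpha$ the transposes of the matrices assigned to $\alpha$. The following facts are then read off from the weights of the diagonal torus.

(a) A scalar $q\in\mathbb Q^*$ acts in $\rho_\xi$ as $q^{\|\xi\|}$.

(b) We have $\deg\otimes\rho_\xi^\vee\cong\rho_{\xi^\star}$.

(c) If the matrix coefficients of $\rho_\xi$ are polynomial functions on $D$, then the weights in $\xi$ have non-negative entries.

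(d) The representation in which $\hat\alpha$ acts as the transpose of $\rho_\xi(\alpha)$ has label $\xi$.

**1.2. Lemma.** — *Let $R$ be an object of a pseudo-abelian $\mathbb Q$-linear category, and let $A\subset\operatorname{End}(R)$ be a finite dimensional semisimple subalgebra containing $1$. For a simple $A$-module $V$, let $e_V\in A$ be the primitive central idempotent that acts on $V$ as the identity.*

(i) *The decomposition $R=\bigoplus_V e_VR$ is the unique $A$-stable decomposition $R=\bigoplus_V R_V$ such that $\operatorname{Hom}(M,R_V)$ is a sum of copies of $V$ for every $M$.*

(ii) *An anti-isomorphism $\tau\colon A\to A'$ sends $e_V$ to $e_{V'}$, where $V'$ is the dual space of $V$, with $\tau(a)$ acting as the transpose of $a$.*

*Proof.* (i) The $V$-isotypic part of any $A$-module $W$ is $e_VW$. Taking $W=\operatorname{Hom}(M,R)$ gives existence. Suppose that $p_V$ are the projectors of a second such decomposition. Then $p_V\in\operatorname{Hom}(R,R_V)$, so $1=\sum p_V$ is the isotypic decomposition of the element $1$ of the $A$-module $\operatorname{End}(R)$. Hence $p_V=e_V$.

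(ii) The element $\tau(e_V)$ is a primitive central idempotent and acts on the simple module $V'$ as the identity. ∎

## 2. A formula for the graph of an endomorphism

**2.1.** Let $Y$ and $Z$ be smooth projective $S$-schemes. A morphism $R(Y)\to R(Z)$ in $\mathcal M(S)$ is a class $c\in\mathrm{CH}(Y\times Z)$. It has *degree* $j$ if it has codimension $\dim(Y/S)+j$. The classes of degree $j$ are the morphisms $R(Y)\to R(Z)(j)$ in $\mathcal M^0(S)$.

We write $c=c(x,y)$, where $x$ is the projection to the source and $y$ the projection to the target, and we denote pull-backs by substitution. For a morphism $f$, put $f_*=[\Gamma_f]$ and $f^*=[{}^t\Gamma_f]$. For a cycle class $b$, multiplication by $b$ is the correspondence $\Delta_*b$. The projection formula gives the usual rules
$$f^*\circ c=c(x,fy),\quad c\circ f_*=c(fx,y),\quad(\Delta_*b)\circ c=b(y)\cdot c,\quad c\circ\Delta_*b=b(x)\cdot c.\tag{2.1.1}$$

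**2.2.** Let $\ell\in\mathrm{CH}^1(X\times\hat X)$ be the class of the rigidified Poincaré bundle. For a smooth projective $S$-scheme $T$ and points $a\in X(T)$ and $v\in\hat X(T)$, put
$$\langle a,v\rangle=(a,v)^*\ell\in\mathrm{CH}^1(T).$$
This pairing is additive in each variable, and $\langle fa,v\rangle=\langle a,\hat fv\rangle$. We extend it bilinearly to $X(T)\otimes\mathbb Q$ and $\hat X(T)\otimes\mathbb Q$.

We use the letter $u$ for a variable in $\hat X$. The inversion formula of Mukai and Beauville, in its relative form, says that the correspondences
$$\mathcal F=e^{\langle x,u\rangle}\colon R(X)\to R(\hat X)\qquad\text{and}\qquad(-1)^ge^{-\langle y,u\rangle}\colon R(\hat X)\to R(X)\tag{2.2.1}$$
are inverse to each other. See [5], Section 2, and [10], Remark 1.1, for the generality of the base.

Let $x,y,u$ be the three projections of $X\times X\times\hat X$, and define
$$\int\ =\ (-1)^g\,(x,y)_*\colon\ \mathrm{CH}(X\times X\times\hat X)\to\mathrm{CH}(X\times X).$$

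A map from a finite dimensional $\mathbb Q$-vector space to an arbitrary one is called *polynomial* if it is given by a polynomial in linear coordinates, with coefficients in the target. On any Zariski dense subset, its values span the same space as its finitely many coefficients. In particular, a polynomial map that vanishes on a lattice is zero.

**2.3. Proposition.** — *The formula*
$$r(\alpha)=\int e^{\langle x-\alpha y,\,u\rangle}$$
*defines a polynomial map $r\colon D\to\mathrm{CH}^g(X\times X)$ with $r(f)=f^*$ for $f\in\operatorname{End}(X/S)$. For all $\alpha,\alpha'\in D$ we have*

(i) $r(\alpha\alpha')=r(\alpha')\circ r(\alpha)$;

(ii) ${}^tr(\alpha)\circ r(\alpha)=\deg(\alpha)\cdot\mathrm{id}$;

(iii) $\mathcal F\circ{}^tr(\alpha)=\hat r(\hat\alpha)\circ\mathcal F$.

*Proof.* The class $\langle\alpha y,u\rangle$ is linear in $\alpha$, and the exponential series terminates for dimension reasons. So $r$ is a polynomial map to $\mathrm{CH}(X\times X)$. For $f\in\operatorname{End}(X/S)$, formulas (2.1.1) and (2.2.1) give $f^*\circ\mathcal F^{-1}=(-1)^ge^{-\langle fy,u\rangle}$. By the definition of composition,
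$$f^*=(f^*\circ\mathcal F^{-1})\circ\mathcal F=\int e^{-\langle fy,u\rangle}\,e^{\langle x,u\rangle}=r(f).$$

The remaining assertions, including the vanishing of the components of codimension other than $g$, are polynomial identities. It suffices to check them on the lattice $\operatorname{End}(X/S)$. There $r(f)$ has codimension $g$, and (i) is the functoriality of pull-back. Identity (ii) reads $f_*\circ f^*=(f\times f)_*[\Delta]=\deg(f)[\Delta]$. By (2.1.1), identity (iii) reads $e^{\langle fx,u\rangle}=e^{\langle x,\hat fu\rangle}$. ∎

By (i), we have $r(f/m)=f^*\circ(m^*)^{-1}$ for a non-zero integer $m$. So the restriction of $r$ to $D^{\mathrm{opp},*}$ is the action that appears in Theorem 1.

## 3. The isotypic decomposition

In this section we prove Theorem 1.

**3.1.** *The projectors.* Let $A\subset\mathrm{CH}^g(X\times X)$ be the span of $r(D)$. By Proposition 2.3 it is a finite dimensional subalgebra, and it is already spanned by $r(G(\mathbb Q))$. Left multiplication through $r$ makes $A$ an algebraic representation of $G$, whose subrepresentations are precisely the left ideals. As $G$ is reductive, every left ideal has a complement. Hence $A$ is semisimple, and its simple modules are certain of the $\rho_\xi$.

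Let $\delta_\xi\in A$ be the primitive central idempotent belonging to $\rho_\xi$. If $\rho_\xi$ is not an $A$-module, then it occurs in no $\operatorname{Hom}(M,R(X))$, and we put $\delta_\xi=0$. By Lemma 1.2(i), the motives
$$R^{(\xi)}(X)=(X,\delta_\xi,0)$$
form the unique stable decomposition of $R(X)$ with the isotypy property of Theorem 1. By 1.1(a), the correspondence $m^*=r(m)$ acts on $R^{(\xi)}(X)$ as $m^{\|\xi\|}$. So the sum of the summands with $\|\xi\|=i$ is $R^i(X)$.

**3.2.** *Poincaré duality and admissibility.* For invertible $\alpha$, Proposition 2.3 gives ${}^tr(\alpha)=\deg(\alpha)\,r(\alpha^{-1})$. Thus transposition is an anti-automorphism of $A$, and the construction of Lemma 1.2(ii) turns $\rho_\xi$ into $\deg\otimes\rho_\xi^\vee$. By 1.1(b),
$${}^t\delta_\xi=\delta_{\xi^\star}.\tag{3.2.1}$$
This holds whenever $\delta_\xi\ne0$, and therefore for all $\xi$, because both operations are involutions. It follows that
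$$R^{(\xi)}(X)^\vee=(X,{}^t\delta_\xi,g)=R^{(\xi^\star)}(X)(g).$$
If $\delta_\xi\neq0$, then both $\rho_\xi$ and $\rho_{\xi^\star}$ are $A$-modules, so both have polynomial matrix coefficients. By 1.1(c), the label $\xi$ is admissible.

**3.3.** *Fourier duality.* By Proposition 2.3(iii), the map $a\mapsto\mathcal F\circ{}^ta\circ\mathcal F^{-1}$ is an anti-isomorphism $A\to\hat A$ that sends $r(\alpha)$ to $\hat r(\hat\alpha)$. By Lemma 1.2(ii) and 1.1(d), it sends $\delta_{\xi^\star}$ to $\hat\delta_{\xi^\star}$. Together with (3.2.1), this gives
$$\mathcal F\circ\delta_\xi=\hat\delta_{\xi^\star}\circ\mathcal F.$$
So $\mathcal F$ induces an isomorphism $R^{(\xi)}(X)\to R^{(\xi^\star)}(\hat X)$ in $\mathcal M(S)$.

It remains to find its degree. Put $i=\|\xi\|$. We have $2^*\circ\ell^k=2^k\ell^k$ by (2.1.1), whereas $\hat\delta_{\xi^\star}\circ2^*=2^{2g-i}\hat\delta_{\xi^\star}$. Hence $\hat\delta_{\xi^\star}\circ\ell^k=0$ unless $k=2g-i$. Our isomorphism is therefore homogeneous of degree $g-i$, and its inverse is then homogeneous of degree $i-g$. This completes the proof of Theorem 1. ∎

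## 4. The commutation relations

In this section we prove Theorem 2(i). Throughout, $\alpha$ lies in $D$, while $\beta\in\operatorname{Hom}^0(\hat X,X)$ and $\gamma\in\operatorname{Hom}^0(X,\hat X)$ are symmetric. Thus $\langle\beta v,v'\rangle=\langle\beta v',v\rangle$ and $\langle a,\gamma a'\rangle=\langle a',\gamma a\rangle$.

**4.1.** Let $r'(\alpha)\in A$ be the coefficient of $t$ in $r(1+t\alpha)$. In our notation, the operators of [13], Section 5, are
$$L_\gamma=\tfrac12\Delta_*\langle x,\gamma x\rangle,\qquad\Lambda_\beta=-\mathcal F^{-1}\circ\hat L_\beta\circ\mathcal F,\qquad h_\alpha=\tfrac12\operatorname{tr}(\alpha)-r'(\alpha),$$
where $\hat L_\beta=\frac12\Delta_*\langle\beta u,u\rangle$. They depend linearly on $\gamma$, $\beta$ and $\alpha$.

Put $w=(x+y)/2\in X(X\times X)\otimes\mathbb Q$. For $z\in\mathrm{CH}(X\times X\times\hat X)$, put
$$I(z)=\int z\cdot e^{\langle x-y,\,u\rangle}.$$
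The map $I$ is $\mathrm{CH}(X\times X)$-linear, and $I(1)=r(1)=[\Delta]$.

**4.2. Lemma.** — *We have*
$$L_\gamma=\tfrac12I\bigl(\langle w,\gamma w\rangle\bigr),\qquad\Lambda_\beta=-\tfrac12I\bigl(\langle\beta u,u\rangle\bigr),\qquad h_\alpha=I\bigl(\langle\alpha w,u\rangle\bigr).$$
*Moreover, $\mathcal F\circ h_\alpha\circ\mathcal F^{-1}=-\hat h_{\hat\alpha}$.*

*Proof.* The first formula holds because $I(1)=[\Delta]$ and $w=x$ on the diagonal. The second is the definition of $\Lambda_\beta$, written out using (2.1.1) and (2.2.1).

Since $r(1+t\alpha)=I(e^{-t\langle\alpha y,u\rangle})$, we have $r'(\alpha)=-I(\langle\alpha y,u\rangle)$. Exchanging $x$ and $y$ and replacing $u$ by $-u$ gives ${}^tr'(\alpha)=I(\langle\alpha x,u\rangle)$. Differentiating 2.3(ii) at $1$ gives ${}^tr'(\alpha)+r'(\alpha)=\operatorname{tr}(\alpha)$. Hence
$$h_\alpha=\tfrac12\bigl({}^tr'(\alpha)-r'(\alpha)\bigr)={}^tr'(\alpha)-\tfrac12\operatorname{tr}(\alpha).$$
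The middle expression is $I(\langle\alpha w,u\rangle)$. By the derivative of 2.3(iii), conjugation by $\mathcal F$ sends the last expression to $\hat r'(\hat\alpha)-\frac12\operatorname{tr}(\hat\alpha)=-\hat h_{\hat\alpha}$. ∎

**4.3. Proposition.** — *We have $[h_\alpha+\Lambda_\beta,\,L_\gamma]=h_{\beta\gamma}-L_{\hat\alpha\gamma+\gamma\alpha}$.*

*Proof.* By Lemma 4.2, the correspondence $c=h_\alpha+\Lambda_\beta$ equals $I(z)$, where
$$z(u)=\langle\alpha w,u\rangle-\tfrac12\langle\beta u,u\rangle.$$
By (2.1.1) and the symmetry of $\gamma$,
$$[c,L_\gamma]=\tfrac12\bigl(\langle x,\gamma x\rangle-\langle y,\gamma y\rangle\bigr)\cdot c=\langle x-y,\gamma w\rangle\cdot c.\tag{4.3.1}$$

Let $v\in\hat X(X\times X)$ and $n\in\mathbb Z$. The translation $u\mapsto u+nv$ is an automorphism of $X\times X\times\hat X$ over $X\times X$, so it does not change $\int$. Therefore
$$I\bigl(z(u-nv)\bigr)=\int z(u)\,e^{\langle x-y,\,u+nv\rangle}=e^{n\langle x-y,\,v\rangle}\cdot c.$$
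Both sides are polynomials in $n$. Comparing their linear terms, we find
$$I\bigl(\langle\beta v,u\rangle-\langle\alpha w,v\rangle\bigr)=\langle x-y,v\rangle\cdot c.$$
This identity is linear in $v$, so it also holds for $v=\gamma w\in\hat X(X\times X)\otimes\mathbb Q$. With (4.3.1), it gives
$$[c,L_\gamma]=I\bigl(\langle\beta\gamma w,u\rangle\bigr)-I\bigl(\langle\alpha w,\gamma w\rangle\bigr).$$
Since $\langle\alpha w,\gamma w\rangle=\frac12\langle w,(\hat\alpha\gamma+\gamma\alpha)w\rangle$, the assertion follows from Lemma 4.2. ∎

**4.4.** *Proof of Theorem 2(i).* Multiplying matrices, we see that the relations to be proved are
$$[h_\alpha,h_{\alpha'}]=h_{[\alpha,\alpha']},\qquad[L_\gamma,L_{\gamma'}]=0,\qquad[\Lambda_\beta,\Lambda_{\beta'}]=0,$$
$$[\Lambda_\beta,L_\gamma]=h_{\beta\gamma},\qquad[h_\alpha,L_\gamma]=-L_{\hat\alpha\gamma+\gamma\alpha},\qquad[h_\alpha,\Lambda_\beta]=\Lambda_{\alpha\beta+\beta\hat\alpha}.$$
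The first holds because $-r'$ and $\operatorname{tr}$ are the differentials of the homomorphisms $\alpha\mapsto r(\alpha^{-1})$ and $\deg$ on the algebraic group $D^*$. The next two hold because multiplication operators commute, on $X$ and on $\hat X$. The fourth and fifth are Proposition 4.3. Finally, Lemma 4.2 and the fifth relation for $\hat X$ give
$$\mathcal F\circ[h_\alpha,\Lambda_\beta]\circ\mathcal F^{-1}=[\hat h_{\hat\alpha},\hat L_\beta]=-\hat L_{\alpha\beta+\beta\hat\alpha},$$
which is the sixth. ∎

## 5. The Lefschetz decomposition and two applications

Let $U\subset\mathrm{CH}(X\times X)$ be the image of the enveloping algebra of $\mathfrak g$. We apply Lemma 1.2 once more, now to $U$. Put $H=h_{-1}$. By 3.1, this operator acts on $R^i(X)$ as $i-g$.

**5.1. Proposition.** — *The algebra $U$ is finite dimensional and semisimple, and it contains $A$. It is graded by the degree of correspondences, and $\operatorname{ad}(H)$ acts as $2j$ on its part of degree $j$.*

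*Proof.* The subalgebra of $A$ generated by $1$ and the $h_\alpha$ is stable under left multiplication by the $r'(\alpha)$, that is, under $\operatorname{Lie}(G)$. As $G$ is connected, it is stable under $G$, and so it equals $A$.

The operators $L_\gamma$ and $h_\alpha$ have degrees $1$ and $0$. For $\Lambda_\beta$, note that $2^*\circ\hat L_\beta=4\,\hat L_\beta\circ2^*$, so $\hat L_\beta$ maps $R^k(\hat X)$ to $R^{k+2}(\hat X)(1)$. By 3.3, the degree of $\Lambda_\beta$ on $R^i(X)$ is therefore $(g-i)+1-(g-i+2)=-1$. The relations in 4.4 now give the assertion about $\operatorname{ad}(H)$.

Let $U_+$ and $U_-$ be the unital subalgebras generated by the $L_\gamma$ and by the $\Lambda_\beta$. A correspondence of non-zero degree is nilpotent, so each of these algebras is generated by finitely many commuting nilpotent elements. By the Poincaré–Birkhoff–Witt theorem, $U=U_+AU_-$. Hence $U$ is finite dimensional.

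For semisimplicity we use two standard facts ([4], §6, nos. 4 and 5). A Lie algebra that has a finite dimensional representation with non-degenerate trace form is reductive. A finite dimensional representation of a reductive Lie algebra is completely reducible if the center acts by semisimple operators.

Now $\mathfrak g$ is the $(-1)$-eigenspace of the anti-involution
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\begin{pmatrix}\hat d&-\hat b\\-\hat c&\hat a\end{pmatrix}$$
of the semisimple algebra $\operatorname{End}^0(X\times\hat X)$. The trace form of the regular representation of this algebra is non-degenerate and invariant under the anti-involution. It thus remains non-degenerate on $\mathfrak g$, and $\mathfrak g$ is reductive.

A central element of $\mathfrak g$ commutes with all block diagonal elements of $\mathfrak g$, including $\operatorname{diag}(1,-1)$. So it has the form $\operatorname{diag}(\alpha,-\hat\alpha)$ with $\alpha$ central in $D$. By 2.3(i), the operator $h_\alpha$ then lies in the center of $A$, which is a product of number fields. Hence $h_\alpha$ is annihilated by a square-free polynomial. It follows that $U$ is completely reducible under left multiplication by $\mathfrak g$, which means that it is a semisimple algebra. ∎

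**5.2.** *Proof of Theorem 2(ii) and (iii).* Let $\epsilon_\psi\in U$ be the primitive central idempotent belonging to $\psi$, with $\epsilon_\psi=0$ if $\psi$ is not a $U$-module. Part (ii) is Lemma 1.2(i), with $R_\psi(X)=\epsilon_\psi R(X)$.

The idempotent $\epsilon_\psi$ commutes with $H$, so it has degree $0$. It also commutes with $A$. Hence (2) is stable under $D^{\mathrm{opp},*}$, and the products $\epsilon_\psi\delta_\xi$ define a common refinement of (1) and (2) in $\mathcal M^0(S)$. If $p_{\psi,\xi}$ are the projectors of any common refinement, then $\epsilon_\psi=\sum_\xi p_{\psi,\xi}$ and $\delta_\xi=\sum_\psi p_{\psi,\xi}$. Multiplying these gives $p_{\psi,\xi}=\epsilon_\psi\delta_\xi$. ∎

We end with the two remaining theorems from the introduction of [13].

**5.3. Corollary** ([13], Theorem 3). — *Let $\psi\colon\mathfrak g\to\mathfrak{gl}(V)$ be irreducible with $R_\psi(X)\neq0$, and let $B=\operatorname{End}_{\mathfrak g}(V)$. There is a motive $P_\psi$ with a right action of $B$ such that $R_\psi(X)\cong P_\psi\otimes_BV$ in $\mathcal M(S)$. More precisely, let $V_j\subset V$ be the eigenspace of $H$ whose eigenvalue exceeds the lowest one by $2j$. Then $R_\psi(X)\cong\bigoplus_{j\geq 0}P_\psi(-j)\otimes_BV_j$ in $\mathcal M^0(S)$.*

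*Proof.* By Wedderburn's theorem, $\epsilon_\psi U=\operatorname{End}_B(V)$. Choose a $B$-basis $v_1,\dots,v_N$ of eigenvectors of $H$, with $v_1\in V_0$, and let $e_{kl}\in\epsilon_\psi U$ be the matrix units. They are eigenvectors of $\operatorname{ad}(H)$, hence homogeneous. The $e_{kk}$ have degree $0$, and if $e_{k1}$ has degree $j$, then $v_k\in V_j$.

Put $P_\psi=e_{11}R(X)$. It carries an action of $e_{11}Ue_{11}=\operatorname{End}_B(Bv_1)=B^{\mathrm{opp}}$. For $v_k\in V_j$, the correspondences $e_{k1}$ and $e_{1k}$ are mutually inverse isomorphisms between $P_\psi(-j)$ and $e_{kk}R(X)$. Now take the sum over $k$. ∎

**5.4. Corollary** ([13], Theorem 4). — *On an abelian variety $X$ over a field, a numerically trivial polynomial in symmetric divisor classes is zero in $\mathrm{CH}(X)$.*

*Proof.* We follow the idea of [13], Section 8. The symmetric divisor classes are the classes $\frac12\langle x,\gamma x\rangle$. The $\Lambda_\beta$ annihilate $1\in\mathrm{CH}^0(X)$, and $A\cdot1=\mathbb Q\cdot1$. So the subalgebra $\mathcal D$ generated by the symmetric divisor classes equals $U_+\cdot1=U\cdot1$.

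The numerically trivial classes in $\mathcal D$ form a $U$-submodule $N$. By Proposition 5.1 there is a $U$-linear projection $p\colon\mathcal D\to N$. The operator $H$ acts as $2j-g$ on the part of $\mathcal D$ of codimension $j$, so $p(1)\in N\cap\mathbb Q\cdot1=0$. Hence $N=p(U\cdot1)=0$. ∎
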